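\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\gnp}{\mathcal{G}_{n,p}}

\title{Short proofs for cycles in Walker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1:b)$ Walker-Breaker game on $K_n$, Walker claims the edges of a walk, one step per round, and Breaker claims $b$ edges per round. Clemens and Tran proved that, for $b=1$ and large $n$, the longest cycle Walker can guarantee has length $n-2$. We give a short, self-contained proof of this theorem. We also give short proofs of their two theorems on biased games, extending one to linear bias and the other to every fixed graph containing a cycle.
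\end{abstract}

\section{Introduction}

In a $(1:b)$ Maker-Breaker game on $K_n$, two players take turns claiming free edges of the complete graph. Maker takes one edge per turn and Breaker takes $b$. Maker wins if her edges eventually contain a prescribed structure. The number $b$ is Breaker's \emph{bias}, and the game is \emph{unbiased} if $b=1$; see \cite{Beck,HKSSBook} for background. For large $n$, Maker can build a Hamilton cycle in the unbiased game \cite{CE78}, and even against a bias of $(1-o(1))\frac{n}{\ln n}$ \cite{K}.

Espig, Frieze, Krivelevich and Pegden \cite{EFKP} introduced a variant in which Maker, now called \emph{Walker}, stands on a vertex. On her turn she moves along an incident edge that does not belong to Breaker, and claims it unless she owns it already. Breaker can now keep her away from a vertex of his choice, and so they asked how long a cycle she can create. Clemens and Tran \cite{CT} answered this question as follows.

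\begin{theorem}[\cite{CT}]\label{thm:unbiased}
Let $n$ be large enough. In the unbiased Walker-Breaker game on $K_n$, Walker has a strategy to create a cycle of length $n-2$. Breaker, moving first, has a strategy to prevent all longer cycles.
\end{theorem}

Our main purpose is to give a simpler proof of this theorem. As in \cite{CT}, Walker first creates a long cycle and then adds vertices to it one at a time. The extension lemma of Clemens and Tran \cite[Lemma~4.1]{CT} inserts a vertex between two consecutive vertices of the cycle. It requires that all but one of the outside vertices send fewer than $\frac n{10}$ Breaker edges to the cycle. Most of their proof is spent on securing this condition, by a five-stage strategy with a case analysis that maintains three inequalities on Breaker's graph.

We prove an extension lemma that needs no such condition. Walker joins an outside vertex to eight vertices of the cycle. By the exchange argument of Chv\'atal and Erd\H{o}s \cite{CE72}, any edge between two of their successors then gives a longer cycle, and Breaker has no time to block all these edges. As a result, the initial cycle can be built greedily. We keep two ingredients from \cite{CT}: Breaker's strategy, and the idea of leaving the cycle by threatening two outside vertices at once.

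Clemens and Tran also proved that Walker can create a cycle of length $n-O(b)$ when $b\le \frac{n}{\ln^2 n}$, and that the largest bias against which she can create a cycle of fixed length $k\ge3$ is $\Theta(n^{\frac{k-2}{k-1}})$. Their proofs combine an almost spanning tree of small diameter, the method of Ferber, Krivelevich and Naves \cite{FKN} for generating a random graph during the game, and resilience theorems. The method of \cite{FKN} is also used in later work on Walker-Breaker games \cite{CGM,FM}. We avoid these tools and obtain somewhat stronger statements.

\begin{theorem}\label{thm:biased}
Let $n$ and $b$ be integers with $1\le b\le \frac{n}{2000}$. In the $(1:b)$ Walker-Breaker game on $K_n$, Walker has a strategy to create a cycle of length at least $n-92b$.
\end{theorem}

For a graph $H$, let $m_2(H)$ be the maximum of $\frac{e(J)-1}{v(J)-2}$ over all subgraphs $J\subseteq H$ with at least three vertices. In particular, $m_2(C_k)=\frac{k-1}{k-2}$.

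\begin{theorem}\label{thm:H}
Let $H$ be a fixed graph containing a cycle. The largest $b$ for which Walker has a strategy to create a copy of $H$ in the $(1:b)$ Walker-Breaker game on $K_n$ is $\Theta(n^{1/m_2(H)})$.
\end{theorem}

Section~\ref{sec:prelim} lists the few facts we need. The three theorems are proved, independently of one another, in Section~\ref{sec:main}. Section~\ref{sec:remarks} contains two remarks and a question.

\subsection{Notation}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph $G$. The degree of $v$ is $d_G(v)$, and $d_G(v,S)$ is the number of its neighbors in a set $S$. The current graphs of Walker and Breaker are $W$ and $B$, and $U$ is the set of vertices that Walker has not yet visited. An edge is \emph{free} if nobody owns it, and \emph{available} if Breaker does not own it.

As in \cite{CT}, Walker's start vertex $v_0$ is fixed before play begins. We let Breaker move first, so that $e(B)\le bt$ just before Walker's $t^{\text{th}}$ move. Walker's strategies work unchanged if she moves first.

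\section{Preliminaries}\label{sec:prelim}

The proofs of Theorems~\ref{thm:unbiased} and~\ref{thm:biased} use only the following consequence of the handshake lemma.

\begin{observation}\label{obs}
For every $D>0$, at most $2e(B)/D$ vertices $v$ satisfy $d_B(v)>D$.
\end{observation}

For Theorem~\ref{thm:H} we need two more results. The first is a standard consequence of Janson's inequality for the binomial random graph $\gnp$. The second supplies Breaker's strategy, as it does in \cite{CT}.

\begin{theorem}[Theorem 3.9 in \cite{JLR}]\label{thm:JLR}
For every graph $H$ with at least one edge there is $c>0$ such that, for all large $n$ and all $0<p<1$,
\[
\Pr(\gnp\text{ contains no copy of }H)\le \exp\Big(-c\min_{J\subseteq H,\ e(J)\ge1} n^{v(J)}p^{e(J)}\Big).
\]
\end{theorem}

\begin{theorem}[\cite{BL}]\label{thm:BL}
For every graph $H$ containing a cycle there is $K>0$ such that, for all large $n$ and all $b\ge Kn^{1/m_2(H)}$, Breaker can prevent Maker from creating a copy of $H$ in the $(1:b)$ Maker-Breaker game on $K_n$.
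\end{theorem}

\section{Main proofs}\label{sec:main}

\subsection{The unbiased game}

We prove \textbf{Theorem~\ref{thm:unbiased}} for all $n\ge 10^6$.

\medskip\noindent
\textbf{Breaker's part.} This is the argument of \cite{CT}. Breaker \emph{guards} an unvisited vertex $w$ by claiming, on each turn, the edge from $w$ to Walker's position. If he owns that edge already, he plays arbitrarily. Walker cannot enter $w$ while it is guarded.

Breaker guards a vertex $w_1\neq v_0$ until Walker has visited $n-2$ vertices. If this never happens, he is done. Otherwise let $v'$ be the last of these vertices, and let $w_2$ be the unvisited vertex other than $w_1$. Breaker owns all edges from $w_1$ to visited vertices other than $v'$. From now on he guards $w_2$. Then $w_2$ is never visited, and the only possible neighbor of $w_1$ in $W$ is $v'$. Hence no cycle of $W$ contains $w_1$ or $w_2$.

\medskip\noindent
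\textbf{Walker's part.} Call a vertex $v$ \emph{light} if currently $d_B(v)\le\sqrt n$, and \emph{heavy} otherwise. As long as $e(B)\le 1.2n$, there are at most $3\sqrt n$ heavy vertices, by Observation~\ref{obs}. Say that Walker is \emph{mobile} if it is her turn and her position $v$ satisfies $d_B(v)\le 2\sqrt n$.

\begin{lemma}\label{lem:extend}
Suppose that Walker is mobile, that $e(B)\le 1.2n$, and that $W$ contains a cycle $C$ with $0.9n\le v(C)\le n-3$. Then in $21$ moves Walker can create a cycle of length $v(C)+1$, and be mobile again on her next turn.
\end{lemma}

\begin{proof}
Orient $C$, and write $y^+$ for the successor of $y\in V(C)$. Any three vertices outside $C$ together send at most $1.2n$ Breaker edges to $C$. So two of them, say $u_1$ and $u_2$, together send at most $0.8n$. Hence the set
\[
X=\{x\in V(C):\ xu_1\text{ and }xu_2\text{ are available}\}
\]
has size at least $0.1n\ge100\sqrt n$. Choose a set $Y\subseteq X$ of $24$ vertices whose successors are light and span no Breaker edge. This can be done greedily: at most $3\sqrt n$ vertices have a heavy successor, and each chosen vertex rules out at most $\sqrt n+1$ candidates.

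The sets $X$ and $Y$ now stay fixed. Call the edges that Breaker claims from here on \emph{new}. Before the $t^{\text{th}}$ of the following moves, there are $t-1$ new edges.

\smallskip
\emph{Moves $1$ and $2$.} Since Walker is mobile, she can move to some $x\in X$. After Breaker's reply, $xu$ is still available for some $u\in\{u_1,u_2\}$. She moves to $u$.

\smallskip
\emph{Moves $3$ to $18$.} Eight times, she moves from $u$ to a vertex of $Y$ and back, using distinct vertices $y_1,\dots,y_8$. This is possible because, before each trip, at most $7$ of the $24$ vertices of $Y$ have been used for earlier trips, and at most $16$ are joined to $u$ by a new edge.

\smallskip
\emph{Moves $19$ to $21$.} Let $Z=\{y_1^+,\dots,y_8^+\}$. All Breaker edges inside $Z$ are new, so there are at most $18$ of them. Hence $d_B(y_i^+,Z)\le\lfloor 36/8\rfloor=4$ for some $i$. Walker moves along her own edges from $u$ to $y_i$ and then to $y_i^+$. After Breaker's two replies, he owns at most six of the seven edges from $y_i^+$ to the rest of $Z$. So she can move to some $y_j^+$ with $j\ne i$.

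\smallskip
Deleting $y_iy_i^+$ and $y_jy_j^+$ from $C$ leaves two disjoint paths, one from $y_i^+$ to $y_j$ and one from $y_j^+$ to $y_i$. (One of them may be a single vertex.) Together with Walker's edges $y_i^+y_j^+$, $uy_i$ and $uy_j$, they form a cycle on $V(C)\cup\{u\}$. Finally, $y_j^+$ was light when $Y$ was chosen, so on Walker's next turn $d_B(y_j^+)\le \sqrt n+21\le2\sqrt n$.
\end{proof}

Walker's strategy has three stages. The first two take at most $n$ moves in total, and the third takes at most $21\cdot 9\sqrt n\le 0.2n$ moves. Thus $e(B)\le1.2n$ holds before each of her moves.

\medskip\noindent
\textbf{Stage I.} While $|U|>6\sqrt n$, Walker moves to a light vertex of $U$. She is mobile at the start, and each such move leaves her mobile on her next turn. So at most $2\sqrt n+3\sqrt n$ vertices of $U$ are ruled out, and the move is always possible. At the end of this stage, $W$ is a path from $v_0$ to her position $v$, and $|U|=\lfloor6\sqrt n\rfloor$.

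\medskip\noindent
\textbf{Stage II.} Among the first $\lfloor3\sqrt n\rfloor+2$ vertices of the path there are two light vertices $a_1,a_2$. Since $d_B(v)+d_B(a_1)+d_B(a_2)\le4\sqrt n<|U|$, some $w\in U$ has available edges to all of $v,a_1,a_2$. Walker moves to $w$, and then to one of $a_1,a_2$, as Breaker cannot block both. This closes a cycle that misses at least $2$ and at most $9\sqrt n$ vertices, and she is mobile on her next turn.

\medskip\noindent
\textbf{Stage III.} Since $9\sqrt n\le0.1n$, Walker can apply Lemma~\ref{lem:extend} repeatedly. After at most $9\sqrt n$ applications she has a cycle of length exactly $n-2$. \qed

\subsection{The biased game}

We now prove \textbf{Theorem~\ref{thm:biased}}. Walker's strategy will take at most $2n$ moves, so $e(B)\le2bn$ holds before each of them. In this subsection a vertex $v$ is \emph{light} if $d_B(v)\le \frac n{20}$, and Walker is \emph{mobile} if it is her turn and her position $v$ satisfies $d_B(v)\le\frac n{20}+3b$. By Observation~\ref{obs}, all but at most $80b$ vertices are light. Since $1+\frac n{20}+3b+80b<\frac n{10}$,
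\begin{equation}\label{eq:step}
\text{a mobile Walker can move to a light vertex in any set of at least $\tfrac n{10}$ vertices.}
\end{equation}

The next lemma serves both to extend a path and to close it. It uses a single rotation in the sense of P\'osa \cite{P}, a familiar tool in Hamiltonicity games \cite{HKSS,K}.

\begin{lemma}\label{lem:rotate}
Suppose that Walker is mobile, that $e(B)\le 2bn$, and that $W$ contains a path $P=(x_1,\dots,x_m)$ with $m\ge0.9n$ which ends at her position $x_m$. Let $S$ be a set of $6b$ vertices disjoint from $\{x_{6b+1},\dots,x_m\}$. Then in two moves Walker can obtain a path on $V(P)$ which begins with $x_1,\dots,x_{6b}$ and ends at her new position, in such a way that with her third move she can enter $S$.
\end{lemma}

\begin{proof}
At most $\frac{2bn}{4b}=\frac n2$ vertices $x\notin S$ satisfy $d_B(x,S)\ge4b$. So there are at least $m-6b-1-\frac n2\ge\frac n{10}$ indices $i$ with $6b\le i\le m-2$ and $d_B(x_{i+1},S)<4b$. By \eqref{eq:step}, Walker can move to $x_i$ for one of these indices. She then moves to $x_{i+1}$, which is the end of her path
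\[
(x_1,\dots,x_i,x_m,x_{m-1},\dots,x_{i+1}).
\]
After Breaker's two replies we have $d_B(x_{i+1},S)<6b$, so she can enter $S$.
\end{proof}

Until her last move, Walker maintains a path that covers all visited vertices.

\medskip\noindent
\textbf{Stage I.} While $|U|\ge\frac n{10}$, she extends her path by moving to a light vertex of $U$. She is mobile at the start and stays so, and hence this is possible by \eqref{eq:step}.

\medskip\noindent
\textbf{Stage II.} While $|U|\ge86b$, she applies Lemma~\ref{lem:rotate} with a set $S$ of $6b$ light vertices of $U$. This adds one vertex to her path. Breaker claims $3b$ edges in the meantime, so she is mobile again.

\medskip\noindent
\textbf{Stage III.} She applies Lemma~\ref{lem:rotate} once more, with $S$ the set of the first $6b$ vertices of her path. Her third move closes a cycle that misses fewer than $86b+6b=92b$ vertices.

\medskip
The three stages take at most $n+\frac{3n}{10}+3\le2n$ moves, as required. \qed

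\subsection{Creating subgraphs of constant size}

Finally, we prove \textbf{Theorem~\ref{thm:H}}. For the upper bound, Breaker follows the strategy of Theorem~\ref{thm:BL}, crediting Walker's edges to Maker. Whenever Walker uses an edge that is already credited to Maker, he credits Maker with an arbitrary unclaimed edge instead.

For the lower bound we use a counting form of the random strategy of Bednarska and \L uczak \cite{BL}. Let $n$ be large, and put $\alpha=1/m_2(H)<1$ and $M=\lceil n^{2-\alpha}\rceil$. Call a sequence $(v_1,\dots,v_{2m})$ of vertices \emph{$H$-free} if the graph formed by the pairs $v_{2i-1}v_{2i}$, ignoring loops and repetitions, contains no copy of $H$.

\begin{lemma}\label{lem:count}
There is $\gamma=\gamma(H)>0$ such that at most $2e^{-\gamma M}n^{2M}$ sequences of length $2M$ are $H$-free.
\end{lemma}

\begin{proof}
Let $q_m$ be the probability that a uniformly random sequence of length $2m$ is $H$-free. It is non-increasing in $m$. Let $N$ be a Poisson variable with mean $M/2$. The graph formed by $N$ independent uniform ordered pairs of vertices is distributed as $\gnp$, where
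\[
p=1-e^{-M/n^2}\ge \frac{M}{2n^2}\ge \frac{n^{-\alpha}}2 .
\]
Every $J\subseteq H$ with $e(J)\ge1$ satisfies $\alpha(e(J)-1)\le v(J)-2$, and therefore
\[
n^{v(J)}p^{e(J)}=n^2p\cdot n^{v(J)-2}p^{e(J)-1}\ge 2^{-e(H)}M .
\]
By Markov's inequality, $\Pr(N\le M)\ge\frac12$. So Theorem~\ref{thm:JLR} gives $\frac12q_M\le \mathbb{E}[q_N]\le e^{-\gamma M}$ with $\gamma=2^{-e(H)}c$.
\end{proof}

Choose $0<\delta<\frac13$ with $(1-3\delta)^2>e^{-\gamma}$, and let $b\le\delta^2n^{\alpha}/8$. Fix any deterministic strategy of Breaker, and consider the first $2M$ rounds. During these rounds $e(B)\le 2Mb\le\delta^2n^2/2$. By Observation~\ref{obs}, at most $\delta n$ vertices have Breaker-degree above $\delta n$. Suppose that Walker never moves to such a vertex. Then on each of her turns her position has Breaker-degree at most $\delta n+b$, and she has at least
\[
n-1-(\delta n+b)-\delta n\ge(1-3\delta)n
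\]
choices. So the number of sequences $(v_1,\dots,v_{2M})$ of positions that she can realize against this strategy is at least
\[
(1-3\delta)^{2M}n^{2M}>2e^{-\gamma M}n^{2M}.
\]
By Lemma~\ref{lem:count}, one of them is not $H$-free, and in the corresponding play $W$ contains a copy of $H$. Thus no strategy of Breaker prevents $H$ for $2M$ rounds. This is a finite game of perfect information, so Walker has a winning strategy. \qed

\section{Concluding remarks}\label{sec:remarks}

\textbf{Cycles of arbitrary length.} Clemens and Tran \cite[Problem~6.1]{CT} asked for the largest bias against which Walker can create any cycle at all. They noted that it is smaller than $\frac n2$, by a result of Bednarska and Pikhurko \cite{BP}. Theorem~\ref{thm:biased} shows that the answer is $\Theta(n)$. We have not tried to optimize the constants.

\medskip\noindent
\textbf{Speed.} Our strategy for Theorem~\ref{thm:unbiased} takes $n+O(\sqrt n)$ rounds. An unrestricted Maker needs only $n+O(1)$ rounds to build a Hamilton cycle \cite{HKSS}, which suggests the following question.

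\begin{problem}
Can Walker create a cycle of length $n-2$ within $n+O(1)$ rounds of the unbiased game on $K_n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Beck} J.~Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{BL} M.~Bednarska and T.~\L uczak, Biased positional games for which random strategies are nearly optimal, \emph{Combinatorica} 20 (2000), 477--488.

\bibitem{BP} M.~Bednarska and O.~Pikhurko, Biased positional games on matroids, \emph{European J. Combin.} 26 (2005), 271--285.

\bibitem{CE72} V.~Chv\'atal and P.~Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

\bibitem{CE78} V.~Chv\'atal and P.~Erd\H{o}s, Biased positional games, \emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{CGM} D.~Clemens, P.~Gupta and Y.~Mogge, Walker-Breaker games on $G_{n,p}$, \emph{Electron. J. Combin.} 31(4) (2024), P4.14.

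\bibitem{CT} D.~Clemens and T.~Tran, Creating cycles in Walker-Breaker games, \emph{Discrete Math.} 339 (2016), 2113--2126; arXiv:1505.02678.

\bibitem{EFKP} L.~Espig, A.~Frieze, M.~Krivelevich and W.~Pegden, Walker-Breaker games, \emph{SIAM J. Discrete Math.} 29 (2015), 1476--1485.

\bibitem{FKN} A.~Ferber, M.~Krivelevich and H.~Naves, Generating random graphs in biased Maker-Breaker games, \emph{Random Structures Algorithms} 47 (2015), 615--634.

\bibitem{FM} J.~Forcan and M.~Mikala\v{c}ki, Spanning structures in Walker--Breaker games, \emph{Fund. Inform.} 185 (2022), 83--97.

\bibitem{HKSS} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, Fast winning strategies in Maker-Breaker games, \emph{J. Combin. Theory Ser. B} 99 (2009), 39--47.

\bibitem{HKSSBook} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, \emph{Positional Games}, Oberwolfach Seminars 44, Birkh\"auser, 2014.

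\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{K} M.~Krivelevich, The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$, \emph{J. Amer. Math. Soc.} 24 (2011), 125--131.

\bibitem{P} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\end{thebibliography}

\end{document}
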